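\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Hr}{\mathcal{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\tc}{\widetilde c}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\title{A short proof of the complexity theorem\\ for Multilevel Richardson-Romberg extrapolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Lemaire and Pag\`es on the cost of the Multilevel Richardson-Romberg (ML2R) and Multilevel Monte Carlo (MLMC) estimators. All that is needed about the extrapolation weights comes from evaluating one product at three points. The proof covers the three regimes of the strong rate $\beta$, with the explicit depths and constants, under a weaker assumption on the bias. Two details of the original statement fail as printed: a factor in the constants for $\beta<1$, and the range of a tuning parameter. We correct both and give counterexamples.
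\end{abstract}

\section{Introduction}

This note concerns the cost of computing $\E[Y_0]$ with a root mean squared error (RMSE) $\eps$ when only approximations $Y_h$ of $Y_0$ can be simulated. One sample of $Y_h$ costs $1/h$, the bias expands in powers of $h^\alpha$, and $\|Y_h-Y_0\|_2^2=O(h^\beta)$. The MLMC estimator of Heinrich~\cite{He01} and Giles~\cite{Gi08} adds up independent estimates of the differences between successive steps $h,h/M,h/M^2,\dots$ Lemaire and Pag\`es~\cite{LP17} weight these differences so as to reproduce the multistep extrapolation of~\cite{Pa07}. Their main result~\cite[Theorem~3.12]{LP17} bounds the two costs by $(K+o(1))/v(\beta,\eps)$, where $K$ is explicit and, with $L=\log(1/\eps)$,
\begin{equation}\label{eq:v}
\begin{array}{c|ccc}
1/v(\beta,\eps) & \beta>1 & \beta=1 & \beta<1\\ \hline
\text{ML2R} & \eps^{-2} & \eps^{-2}L & \eps^{-2}e^{\frac{1-\beta}{\sqrt\alpha}\sqrt{2L\log M}}\rule{0pt}{3.5ex}\\[1ex]
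\text{MLMC} & \eps^{-2} & \eps^{-2}L^2 & \eps^{-2-\frac{1-\beta}{\alpha}}
\end{array}
\end{equation}

Their proof optimizes the allocation for a general design matrix, then the step $h$ at fixed depth, then the depth. It computes each weight by Cramer's rule and estimates the resulting closed forms. Closed forms are also used in~\cite{GLP17,PP16}. A textbook account is given in~\cite[Chapter~9]{Pa18}, and an informal explanation of the rates in~\cite{Gi15}. The theorem is extended to another cost model in~\cite{BCLPT25}, and extrapolation of fixed order is studied in~\cite{SU20}.

The proof below solves no optimization problem and computes no individual weight. The step $h$ stays fixed. With $x=M^{-\alpha}$, the weights $\w_1,\dots,\w_R$ at depth $R$ satisfy
\[
\sum_{i=1}^R|\w_i|\,z^{i-1}=\prod_{k=1}^{R-1}\frac{z+x^k}{1-x^k}.
\]
Taking $z=1$ shows that the level weights are bounded. Taking $z=x$ shows that all but the last few are close to $1$. Taking $z=x^R$ bounds the bias. It then remains to sum a geometric series.

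The tools are not new. This product is classical in the stability theory of Richardson extrapolation; see~\cite[Chapter~1]{Si03}, and~\cite{BS64} for early error bounds. The allocation of samples is that of~\cite{Gi08}, and the depths are those of~\cite{LP17}. That the ML2R bias is $o(\eps)$, and that the weights have no asymptotic effect when $\beta\ge1$, was observed in~\cite{LP17} and~\cite{GLP17} respectively. What this note adds is the short route through these ideas, and the following two corrections to the arXiv text of~\cite{LP17}, to which all our references point.
\begin{itemize}
\item For $\beta<1$, the printed constants contain a factor $\hh^{1-\beta}$, where $\hh$ is the largest available step. This makes them false for small $\hh$. Our constants do not contain this factor. They are smaller than the printed ones whenever $\beta\ge1$ or $\hh\ge1$.
\item The ML2R depth depends on a parameter $\tc$, which is only required to exceed the growth rate of the bias coefficients. If $\tc$ is small, the resulting bias can exceed $\eps$. We add a condition that holds for all large $\tc$. The bound on the optimal cost does not need this condition.
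\end{itemize}

Section~\ref{sec:prelim} sets up the problem and Section~\ref{sec:main} contains the whole proof. Section~\ref{sec:ex} gives the counterexamples, and the Appendix compares our constants with the printed ones.

\medskip
\noindent{\sc Notations:}
$\bullet$ $\sigma(X)$ is the standard deviation of $X$.

\noindent$\bullet$ $f\lesssim g$ means $\limsup_{\eps\to0}f/g\le1$.

\noindent$\bullet$ An integer $M\ge2$ is fixed throughout, and
\[
x=M^{-\alpha},\qquad \rho=M^{\frac{1-\beta}2},\qquad B=\prod_{k\ge1}\frac{1+x^k}{1-x^k}<+\infty .
\]

\section{Preliminaries}\label{sec:prelim}

\subsection{Assumptions on the strong and weak errors}

Let $\Hr=\{\hh/n,\ n\ge1\}$ with $\hh>0$. Let $Y_0$ and $Y_h$, $h\in\Hr$, be square integrable, and set $b(h)=\E[Y_h]-\E[Y_0]$. We always assume that, for some $\beta,V_1>0$,
\begin{equation}\tag{$SE_\beta$}\label{SE}
\|Y_h-Y_0\|_2^2\le V_1h^\beta,\qquad h\in\Hr .
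\end{equation}
Let $\alpha>0$. For MLMC we assume, as in~\cite{LP17},
\begin{equation}\tag{$WE_{\alpha,1}$}\label{WE}
b(h)=c_1h^\alpha+o(h^\alpha)\quad\text{as }h\to0,\qquad c_1\ne0 .
\end{equation}
For ML2R we assume that the bias has a convergent expansion:
\begin{equation}\tag{$CE_\alpha$}\label{CE}
b(h)=\sum_{k\ge1}c_kh^{\alpha k}\qquad\text{for all small enough }h\in\Hr .
\end{equation}
Then $\tc_\infty=\limsup_k|c_k|^{1/k}$ is finite.

Assumption~\eqref{CE} follows from the hypotheses of~\cite{LP17}. These include, for every $R$,
\[
b(h)=\sum_{k=1}^Rc_kh^{\alpha k}+h^{\alpha R}\eta_R(h),\qquad\text{with}\quad \sup_R\sup_{h<\hh}|\eta_R(h)|<+\infty .
\]
Letting $R\to\infty$ gives the equality in~\eqref{CE} for every $h<\min(1,\hh)$.

\subsection{The estimators and their cost}

Fix $h\in\Hr$ and a depth $R\ge2$, and set $h_j=hM^{1-j}$ for $j\ge1$. Given $\w_1,\dots,\w_R$ with sum $1$, let $\W_j=\w_j+\dots+\w_R$. The estimator is
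\[
\frac1{N_1}\sum_{k=1}^{N_1}Y^{(1),k}_{h_1}+\sum_{j=2}^R\frac{\W_j}{N_j}\sum_{k=1}^{N_j}\Big(Y^{(j),k}_{h_j}-Y^{(j),k}_{h_{j-1}}\Big),
\]
where the $Y^{(j),k}$ are independent copies of the family $(Y_h)_{h\in\Hr}$. Summation by parts shows that its bias is
\[
\mu=\sum_{i=1}^R\w_i\,b(h_i).
\]
MLMC is the case $\W_1=\dots=\W_R=1$, so that $\mu=b(h_R)$. ML2R is the case where $\w$ is the unique solution of the Vandermonde system
\begin{equation}\label{eq:system}
\sum_{i=1}^R\w_i=1,\qquad \sum_{i=1}^R\w_i\,x^{k(i-1)}=0,\quad k=1,\dots,R-1 .
\end{equation}

One sample of level $j$ costs $\kappa_j$ and, by~\eqref{SE} and Minkowski's inequality, has standard deviation at most $s_j$, where
\begin{align*}
\kappa_1&=h^{-1}, & s_1&=\sigma(Y_0)+\sqrt{V_1}\,h^{\beta/2},\\
\kappa_j&=h_{j-1}^{-1}+h_j^{-1}, & s_j&=|\W_j|\sqrt{V_1}\,\big(h_{j-1}^{\beta/2}+h_j^{\beta/2}\big),\qquad j\ge2 .
\end{align*}
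We take $N_j$ proportional to $s_j/\sqrt{\kappa_j}$, omitting any level with $\W_j=0$. This is the policy $q^*$ of~\cite{LP17}. As in that paper, sample sizes are treated as real numbers; Remark~\ref{rq:round} deals with rounding. Let $\C(\eps;h,R)$ be the least cost $\sum_jN_j\kappa_j$ at which this policy gives an RMSE at most $\eps$, and let
\[
\C(\eps)=\inf\big\{\C(\eps;h,R)\,:\,h\in\Hr,\ R\ge2,\ |\mu|<\eps\big\}.
\]

\section{Complexity of the multilevel estimators}\label{sec:main}

\subsection{Weights and bias of the ML2R estimator}

\begin{Lemma}[Weights]\label{lem:w}
For every $R\ge2$ and $1\le j\le R$, the ML2R weights satisfy
\[
|\W_j|\le B,\qquad |\W_j-1|\le2Bx^{R-j},\qquad \sum_{i=1}^R|\w_i|\,x^{R(i-1)}\le Bx^{R(R-1)/2}.
\]
\end{Lemma}

\begin{proof}
System~\eqref{eq:system} says that $p(z)=\sum_i\w_iz^{i-1}$ equals $1$ at $z=1$ and vanishes at $x,\dots,x^{R-1}$. So $p(z)=\prod_{k=1}^{R-1}\frac{z-x^k}{1-x^k}$. Its coefficients alternate in sign, hence
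\[
P(z):=\sum_{i=1}^R|\w_i|\,z^{i-1}=\prod_{k=1}^{R-1}\frac{z+x^k}{1-x^k}.
\]
Factoring the larger term out of each numerator gives
\[
P(1)\le B,\qquad P(x)\le2Bx^{R-1},\qquad P(x^R)\le Bx^{R(R-1)/2}.
\]
To conclude, note that $|\W_j|\le P(1)$ and $|\W_j-1|\le\sum_{i<j}|\w_i|\le x^{1-j}P(x)$.
\end{proof}

\begin{Definition}
Assume~\eqref{CE}. A pair $(h,\tc)$, with $h\in\Hr$ and $\tc>\tc_\infty$, is \emph{compatible} if the equality in~\eqref{CE} holds at each step $h_i$ such that $\tc\,h_i^\alpha\le1$.
\end{Definition}

For a given $h$, this is true for all large $\tc$. For a given $\tc>\tc_\infty$, it is true for all small $h$.

\begin{Lemma}[Bias]\label{lem:bias}
If $(h,\tc)$ is compatible, the ML2R bias satisfies
\[
\mu=o\Big((\tc\,h^\alpha)^R\,x^{R(R-1)/2}\Big)\qquad\text{as }R\to\infty .
\]
\end{Lemma}

\begin{proof}
Set $u_i=\tc\,h_i^\alpha=u_1x^{i-1}$ and $r_i=b(h_i)-\sum_{k<R}c_kh_i^{\alpha k}$. By~\eqref{eq:system}, $\mu=\sum_{i\le R}\w_ir_i$. The sequence $a_k=|c_k|\,\tc^{\,-k}$ is summable, and
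\[
\frac{|r_i|}{u_i^R}\le\sum_{k\ge R}a_k\quad\text{if }u_i\le1,\qquad\quad
\frac{|r_i|}{u_i^R}\le\frac{|b(h_i)|}{u_i^{R}}+\sum_{k<R}a_ku_i^{k-R}\quad\text{if }u_i>1 .
\]
Both bounds tend to $0$ as $R\to\infty$, the second by dominated convergence. The second case concerns finitely many $i$, so $\delta_R=\sup_i|r_i|u_i^{-R}\to0$. By Lemma~\ref{lem:w},
\[
|\mu|\le\delta_R\,u_1^R\sum_{i=1}^R|\w_i|\,x^{R(i-1)}\le B\,\delta_R\,u_1^R\,x^{R(R-1)/2}.\qedhere
\]
\end{proof}

\subsection{Cost at a given depth}

Set $\Gamma=\sqrt{V_1}\,(1+M^{\beta/2})\sqrt{1+M^{-1}}$ and
\[
\Lambda(h)=\begin{cases}
h^{-1}\big(\sigma(Y_0)+\Gamma h^{\beta/2}/(1-\rho)\big)^2&\text{if }\beta>1,\\
\Gamma^2&\text{if }\beta=1,\\
\Gamma^2\rho^2/(\rho-1)^2&\text{if }\beta<1.
\end{cases}
\]

\begin{Lemma}[Cost]\label{lem:cost}
Fix $h\in\Hr$. Suppose that $R=R(\eps)\to\infty$ and $\limsup\mu^2/\eps^2\le m<1$ as $\eps\to0$. Then, with $\bar B=B$ for ML2R and $\bar B=1$ for MLMC,
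\[
\eps^2\,\C(\eps;h,R)\lesssim\frac{\Lambda(h)}{1-m}\times
\begin{cases}1&\text{if }\beta>1,\\ R^2&\text{if }\beta=1,\\ \bar B^2\,h_R^{\beta-1}&\text{if }\beta<1.\end{cases}
\]
\end{Lemma}

\begin{proof}
Let $S=\sum_js_j\sqrt{\kappa_j}$. With $N_j=\lambda s_j/\sqrt{\kappa_j}$, the variance is at most $S/\lambda$ and the cost is $\lambda S$. Taking $\lambda=S/(\eps^2-\mu^2)$ gives $\C(\eps;h,R)\le S^2/(\eps^2-\mu^2)$.

For $j\ge2$ we have $s_j\sqrt{\kappa_j}=\Gamma|\W_j|\,h_j^{(\beta-1)/2}$. Since $\W_1=1$ and $\sqrt{V_1}\le\Gamma$,
\[
S\le\sigma(Y_0)\,h^{-1/2}+\Gamma h^{\frac{\beta-1}2}\,\Sigma,\qquad \Sigma=\sum_{j=1}^R|\W_j|\,\rho^{j-1}.
\]
We bound $\Sigma$ by Lemma~\ref{lem:w}, whose first two bounds are trivial for MLMC.
\begin{itemize}
\item If $\beta>1$, then $\rho<1$ and $\Sigma\le\frac1{1-\rho}+2BR\max(x,\rho)^{R-1}=\frac1{1-\rho}+o(1)$.
\item If $\beta=1$, then $\rho=1$ and $\Sigma\le R+\frac{2B}{1-x}$.
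\item If $\beta<1$, then $\rho>1$ and $h^{\frac{\beta-1}2}\Sigma\le\bar B\frac{\rho}{\rho-1}h_R^{\frac{\beta-1}2}$.
\end{itemize}
In the last two cases the bound tends to infinity, so the term $\sigma(Y_0)h^{-1/2}$ is negligible.
\end{proof}

\subsection{Choice of the depth and main result}

\begin{Theorem}\label{thm:main}
Assume~\eqref{SE} and let $v$ be given by~\eqref{eq:v}.
\begin{enumerate}
\item[$(a)$] \emph{ML2R estimator:} Assume~\eqref{CE} and let $\tc>\tc_\infty$. Then
\[
\limsup_{\eps\to0}v(\beta,\eps)\,\C(\eps)\le K_{\rm ML2R}:=\Lambda(\hh)\times
\begin{cases}1&\text{if }\beta>1,\\ 2/(\alpha\log M)&\text{if }\beta=1,\\ B^2\rho\;\tc^{\,(1-\beta)/\alpha}&\text{if }\beta<1.\end{cases}
\]
If $(h,\tc)$ is compatible, the same bound, with $\Lambda(h)$ in place of $\Lambda(\hh)$, holds for $\C(\eps;h,R^*)$, where
\[
R^*=\left\lceil a+\sqrt{a^2+\frac{2\log(A/\eps)}{\alpha\log M}}\ \right\rceil,\qquad
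a=\frac12+\frac{\log(\tc^{\,1/\alpha}h)}{\log M},\qquad A=\sqrt{1+4\alpha}.
\]
\item[$(b)$] \emph{MLMC estimator:} Assume~\eqref{WE} and set $A=\sqrt{1+2\alpha}$. Then
\[
\limsup_{\eps\to0}v(\beta,\eps)\,\C(\eps)\le K_{\rm MLMC}:=\Big(1+\frac1{2\alpha}\Big)\Lambda(\hh)\times
\begin{cases}1&\text{if }\beta>1,\\ (\alpha\log M)^{-2}&\text{if }\beta=1,\\ \rho^2\,(A|c_1|)^{(1-\beta)/\alpha}&\text{if }\beta<1.\end{cases}
\]
The same bound holds for $\C(\eps;\hh,R^*)$, where
\[
R^*=\left\lceil1+\frac{\log(|c_1|^{1/\alpha}\hh)}{\log M}+\frac{\log(A/\eps)}{\alpha\log M}\right\rceil .
\]
\end{enumerate}
\end{Theorem}

\paragraph{Comments.}
\begin{itemize}
\item With $h=\hh$, these are the depths of~\cite{LP17}. For $\beta<1$, the ML2R rate in~\eqref{eq:v} increases with $M$, so it is best for $M=2$.
\item Under the hypotheses of~\cite{LP17}, $(\hh,\tc)$ is compatible for every $\tc>\max(\tc_\infty,1,\hh^{-\alpha})$. If the remainders $\eta_R(\hh)$ are bounded too, it suffices that $\tc>\tc_\infty$ and that either $\tc>1$ or $\hh<1$.
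\item Those hypotheses force $\tc_\infty\le1$, since $c_R=h^{-\alpha}\eta_{R-1}(h)-\eta_R(h)$ is bounded. Assumption~\eqref{CE} allows any finite $\tc_\infty$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$(a)$ {\sc Step 1}: Let $(h,\tc)$ be compatible and $R=R^*$. By the definitions of $a$ and $R^*$,
\begin{equation}\label{eq:depth}
(\tc\,h^\alpha)^R\,x^{R(R-1)/2}=M^{-\frac\alpha2((R-a)^2-a^2)}\le\eps/A .
\end{equation}
So $\mu=o(\eps)$ by Lemma~\ref{lem:bias}, and Lemma~\ref{lem:cost} applies with $m=0$. The expression inside the ceiling is $a+\sqrt{2L/(\alpha\log M)}+o(1)$, and $M^a=\sqrt M\,\tc^{\,1/\alpha}h$. Hence
\[
R^2\sim\frac{2L}{\alpha\log M},\qquad
\frac1{h_R}=\frac{M^{R-1}}h\lesssim\sqrt M\;\tc^{\,1/\alpha}\,e^{\sqrt{2L\log(M)/\alpha}} .
\]
Substituting in Lemma~\ref{lem:cost} gives the bound on $\C(\eps;h,R^*)$.

\smallskip
\noindent{\sc Step 2}: If $\beta>1$, that bound does not depend on $\tc$, so we apply it with $h=\hh$ and $\tc$ large. If $\beta\le1$, it does not depend on $h$, so we apply it with the given $\tc$ and $h$ small. In both cases the pair is compatible, and the bound on $\C(\eps)$ follows.

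\medskip
\noindent$(b)$ For $h=\hh$ and $R=R^*$, we have $R\sim L/(\alpha\log M)$ and
\begin{equation}\label{eq:depthb}
(A|c_1|/\eps)^{1/\alpha}\le1/h_R<M\,(A|c_1|/\eps)^{1/\alpha}.
\end{equation}
The left inequality gives $|\mu|=|b(h_R)|\lesssim\eps/A$. So Lemma~\ref{lem:cost} applies with $m=A^{-2}$, for which $\frac1{1-m}=1+\frac1{2\alpha}$. Substituting the equivalent of $R$ and the right inequality gives the claim.
\end{proof}

\begin{Remark}[The bias parameter]\label{rq:h}
At depth $R=R^*$ (computed with $h=\hh$), Lemaire and Pag\`es prescribe the step $h^*=\hh/\lceil\hh/\hat h\rceil$, where
\[
\hat h^{\alpha R}=\frac{\eps}{\sqrt{1+2\alpha R}\,|c_R|\,x^{R(R-1)/2}}\quad\text{(ML2R)},\qquad
\hat h^{\alpha}=\frac{\eps}{A|c_1|\,x^{R-1}}\quad\text{(MLMC)}.
\]
For small $\eps$ we have $\hat h\ge\hh$. For ML2R this follows from~\eqref{eq:depth} and $\sqrt{1+2\alpha R}\,|c_R|=o(\tc^{\,R})$, and for MLMC from~\eqref{eq:depthb}. Thus $h^*=\hh$, and Theorem~\ref{thm:main} is about their estimators.
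\end{Remark}

\begin{Remark}[Integer sample sizes]\label{rq:round}
Rounding each $N_j$ up does not increase the variance, and adds at most $\sum_j\kappa_j\le3/h_R$ to the cost. For ML2R this is $e^{O(\sqrt L)}$, which is negligible. For MLMC it is $O(\eps^{-1/\alpha})$, and~\eqref{SE} with~\eqref{WE} forces $\beta\le2\alpha$. It is then negligible too, except when $\beta=2\alpha<1$, where it may change the constant but not the rate.
\end{Remark}

\section{Examples showing that the corrections are needed}\label{sec:ex}

This section plays no part in the proof. Let $\alpha=1$, $\beta<1$, $\hh\le1$ and $0<c\le1$. Let $Y_0$ and $G_h$, $h\in\Hr$, be independent standard Gaussian variables, and set
\[
Y_h=Y_0+b(h)+h^{\beta/2}G_h,\qquad b(h)=\frac{ch}{1+ch}.
\]
All the hypotheses of~\cite{LP17} hold, with $V_1=2$, $c_k=(-1)^{k-1}c^k$ and $|\eta_R|\le1$.

The ML2R bias is explicit. Define a polynomial $Q$ of degree less than $R$ by
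\[
1-(1+ct)Q(t)=\prod_{i=1}^R\frac{c(h_i-t)}{1+ch_i},
\]
which is possible because the product equals $1$ at $t=-1/c$. Then $Q(h_i)=1-b(h_i)$, and $\sum_i\w_iQ(h_i)=Q(0)$ by~\eqref{eq:system}. Therefore
\begin{equation}\label{eq:exact}
\mu=1-Q(0)=\prod_{i=1}^Rb(h_i).
\end{equation}

\subsection{The factor $\hh^{1-\beta}$}

Take $c=1$. For both estimators $\W_R\ge1$, so one sample of level $R$ has variance at least $h_R^\beta$. An RMSE at most $\eps$ thus requires $N_R\ge\eps^{-2}h_R^\beta$, and a cost at least $\eps^{-2}h_R^{\beta-1}$.

For MLMC, the constraint $|\mu|<\eps$ gives $h_R<2\eps$. For ML2R, write $h_R=M^{-\ell}$ with $\ell\ge0$ real. Since $\sum_ih_i\le2$, identity~\eqref{eq:exact} gives
\[
\eps>\mu\ge e^{-2}\prod_{i=1}^Rh_i=e^{-2}M^{-R(\ell+\frac12)+\frac{R^2}2}\ge e^{-2}M^{-\frac12(\ell+\frac12)^2},
\]
so that $1/h_R\ge M^{-1/2}e^{\sqrt{2(L-2)\log M}}$. Consequently, for every $\hh\le1$,
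\[
\liminf_{\eps\to0}v(\beta,\eps)\,\C(\eps)\ge
\begin{cases}M^{(\beta-1)/2}&\text{for ML2R},\\ 2^{\beta-1}&\text{for MLMC}.\end{cases}
\]
The constants printed in~\cite{LP17} (with $\tc=2$, say) tend to $0$ with $\hh$, so they fail for small $\hh$. The example also shows that the rates~\eqref{eq:v} are sharp for these estimators when $\beta<1$.

\subsection{The range of $\tc$}

Take $c=\frac14$, $\hh=1$ and $\tc=\frac12$, and add $1$ to the single variable $Y_{\hh}$. The hypotheses of~\cite{LP17} still hold, with $V_1=3$, $|\eta_R|\le2$ and $\tc_\infty=\frac14<\tc$.

For $\eps=A\,2^{-R}x^{R(R-1)/2}$ with $R$ large, the prescribed depth is $R$, and the prescribed step is $\hh$ by Remark~\ref{rq:h}. The bias is $\w_1$ plus the product in~\eqref{eq:exact}. Now $|\w_1|=|p(0)|\ge x^{R(R-1)/2}$, while that product is at most $4^{-R}x^{R(R-1)/2}$. Hence
\[
|\mu|/\eps\ge2^R(1-4^{-R})/A\longrightarrow+\infty ,
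\]
and no sample size achieves the RMSE $\eps$. So the compatibility condition cannot be dropped from the second claim of Theorem~\ref{thm:main}$(a)$.

\appendix
\section{Appendix: comparison with the printed constants}

Let $\pi=\prod_{k\ge1}(1-x^k)$. The constants of~\cite[Theorem~3.12]{LP17} involve
\[
\W_\alpha(M)=\frac1\pi+\frac1{\pi^2}\sum_{n\ge1}x^{n(n+1)/2}.
\]
We have $1\le B\le\W_\alpha(M)$. Indeed, summing over the gaps between successive indices gives Euler's formula
\[
\sum_{1\le k_1<\dots<k_n}x^{k_1+\dots+k_n}=\prod_{l=1}^n\frac{x^l}{1-x^l}\le\frac{x^{n(n+1)/2}}{\pi},
\]
whence $\pi B=\prod_{k\ge1}(1+x^k)\le\pi\,\W_\alpha(M)$.

Since $\Gamma^2\rho^2=V_1(1+M)(1+M^{-\beta/2})^2$, the printed constants read as follows in our notation:
\[
\begin{array}{c|c|c}
&\text{ML2R}&\text{MLMC}\\ \hline
\beta>1&\dfrac M\hh\Big(\sigma(Y_0)+\W_\alpha(M)\dfrac{\Gamma\hh^{\beta/2}}{1-\rho}\Big)^2\rule{0pt}{4.5ex}&M\,K_{\rm MLMC}\\[2.5ex]
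\beta=1&M\,\W_\alpha(M)\,K_{\rm ML2R}&M\,K_{\rm MLMC}\\[1.5ex]
\beta<1&\hh^{1-\beta}M^{\frac{1+\beta}2}\big(\W_\alpha(M)/B\big)^2K_{\rm ML2R}&\hh^{1-\beta}M^\beta\,K_{\rm MLMC}
\end{array}
\]
Theorem~\ref{thm:main} therefore implies the printed bounds for every $\hh$ when $\beta\ge1$. When $\beta<1$, it implies them as soon as $\hh^{1-\beta}M^\beta\ge1$, and in particular for $\hh\ge1$. Section~\ref{sec:ex} shows that some lower bound on $\hh$ is unavoidable there.

\end{document}
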